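\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\profile}{\mathbf{s}}
\newcommand{\sminus}{\profile_{-i}}
\newcommand{\bids}{\mathbf{b}}
\newcommand{\vprofile}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of the Impossibility Theorem\\ for Interdependent Public Projects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A community must choose one of $m$ public projects, and each member's values depend on private signals held by the others. Cohen, Feldman, Mohan and Talgam-Cohen [SODA 2023] proved that no universally truthful mechanism guarantees more than a $1/m$ fraction of the optimal welfare, even when valuations are linear.

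We prove this theorem by adding up $m-1$ pairs of incentive constraints. The proof needs no characterization of truthfulness and never examines the mechanism's coins. It therefore also covers mechanisms that are only truthful in expectation, which answers a question from their paper. We also give a half-page proof of their characterization of truthfulness for decomposable valuations.
\end{abstract}

\section{Introduction}

\noindent{\bf Interdependent values.}
What a bridge or a library is worth to one resident may depend on facts known only to another. The interdependent values (IDV) model of \citet{MW82} describes this by giving each agent a private signal, and a publicly known valuation that takes all the signals as input. In auctions, a constant fraction of the optimal welfare can be obtained truthfully when valuations are separable and \emph{submodular over signals} (SOS)~\citep{EFFGK19}. Linear valuations are the most basic example.

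\vspace{1ex}
\noindent{\bf Public projects with IDV.}
\citet{CFMT23} showed that this guarantee does not survive when the outcome is shared by everyone. With $m$ projects, ignoring the agents and drawing a project uniformly yields a $1/m$ fraction of the optimum. Their main impossibility theorem says that no universally truthful mechanism improves on this. It is the main theorem that we reprove here, and the whole argument can be seen with three projects.

\begin{example}[Running example]\label{eg:running}
Let $H$ be large. Three agents have the following values for projects $1,2,3$:
\[
v_1=(Hs_1,\;H^2s_2,\;H^3s_3),\qquad v_2=(s_2,\;0,\;0),\qquad v_3=(s_3,\;s_3,\;0).
\]
\end{example}

At the signal profiles $(1,0,0)$, $(1,1,0)$ and $(1,1,1)$, the only good project is $1$, $2$ and $3$, respectively. Suppose a truthful mechanism picks the good project with probability at least $\alpha$ at each of them. When agent~2 raises her signal, only her value for project~1 rises, so truthfulness forbids its probability to fall. Hence $\{1,2\}$ has probability at least $2\alpha$ at $(1,1,0)$. When agent~3 raises her signal, the probability of $\{1,2\}$ cannot fall, for the same reason. Hence $3\alpha\le1$.

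\vspace{1ex}
\noindent{\bf Overview of our contribution.}
Section~\ref{sec:approx} proves the impossibility theorem. Section~\ref{sec:char}, which is independent of it, gives a short proof of the characterization from which \citep{CFMT23} derive that theorem. Their remaining headline result is a $1/4$-approximation when agents may be excluded. Appendix~\ref{app:exclusion} proves it for completeness, by the known argument; we claim no new idea there. No proof below relies on a result of \citep{CFMT23}.

\subsection{Approximate Welfare for Public Projects}

\noindent{\bf Theorem:} (see Theorem~\ref{thm:main})
Even for linear valuations, no mechanism that is truthful in expectation guarantees more than a $1/m$ fraction of the optimal welfare.
\vspace{0.1in}

Universally truthful mechanisms are a special case, so this contains \citep[Theorem~4.5]{CFMT23}. The extension to truthfulness in expectation is posed there as an open problem.

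From the original proof we keep the idea of switching signals on one at a time, with each step making a new project far better than all earlier ones. In that proof, every agent's own signal enters her values with small slopes that strictly decrease from project to project. The necessity half of the characterization is then applied to each realization of the mechanism's coins, to show that $m$ events concerning different profiles are disjoint. This step is what requires universal truthfulness.

Our change is to give agent $i$ slope $1$ on the projects before $i$ and slope $0$ on the rest. Her incentive constraint then compares the probability of one set of projects at two profiles. These sets are nested, so the constraints telescope.

\subsection{Characterization of Implementability}

\noindent{\bf Theorem:} (see Theorem~\ref{thm:char})
Under decomposable valuations, $f$-single-crossing is necessary and sufficient for implementing $f$, and it determines each agent's payment up to a term independent of her report.
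\vspace{0.1in}

This is \citep[Theorem~3.9]{CFMT23}. The original proof first characterizes truthfulness for general valuations by an integral condition. Three lemmas then relate that condition to weak monotonicity and to $f$-single-crossing. We note that a decomposable valuation makes the agent a one-parameter agent, so the classical argument of \citet{Myerson81} applies directly.

\vspace{1ex}
\noindent{\bf Open problems.}
We do not know whether $1/4$ is the best ratio for excludable projects, or whether truthfulness in expectation helps in that setting.

\subsection{Additional Related Work}

\noindent{\bf Interdependence.}
Adding two incentive constraints to cancel the payments is the standard derivation of weak monotonicity~\citep{Rochet87,LMN03}. \citet{EFFG18} use monotonicity and averaging to prove a $1/n$ bound for randomized single-item auctions with $n$ bidders. Their valuations are products of signals and are not SOS. With SOS, the optimal universally truthful ratio for a single item is $1/3$~\citep{Feldman26}.

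The method of Section~\ref{sec:char} is that of \citep{Myerson81,AT01}. Related IDV characterizations appear in \citep{JM01,CE02,RT16}, and \citet{GN21} treat auctions in which values are flat in the agent's own signal over an interval. The fact that a decomposable valuation traces out a line segment is observed in \citep[Section~5]{CFMT23}.

\vspace{1ex}
\noindent{\bf Public projects.}
Combinatorial public projects with private values were studied by \citet{PSS08}. \citet{AR26} consider a special case of interdependent public projects in which the outcome is a matched pair of agents. We know of no proof of the $1/m$ theorem other than the one in \citep{CFMT23}, and of no earlier extension to truthfulness in expectation.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Social choice with IDV.}
There are $n$ agents and a finite set of outcomes. Agent $i$ holds a signal $s_i\in[0,1]$. Her value $v_i(a;\profile)\ge0$ for outcome $a$ is a public function, non-decreasing in each coordinate of $\profile=(s_1,\dots,s_n)$. We write $v_i(\profile)$ for the vector of her values. The \emph{welfare} of $a$ is $\sum_i v_i(a;\profile)$.

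\vspace{1ex}
\noindent{\bf Mechanisms and truthfulness.}
A mechanism $(f,p)$ maps reports $\profile$ to a distribution $f(\profile)$ over outcomes and to expected payments $p_i(\profile)$. It is \emph{ex-post incentive compatible} (IC), or \emph{truthful in expectation}, if
\begin{equation}\label{eq:ic}
\langle v_i(\profile),f(\profile)\rangle-p_i(\profile)\;\ge\;\langle v_i(\profile),f(\profile')\rangle-p_i(\profile')
\end{equation}
whenever $\profile$ and $\profile'$ differ only in coordinate $i$. It is \emph{individually rational} (IR) if the left side is always non-negative. We call $f$ \emph{implementable} if some $p$ makes $(f,p)$ IC-IR. A \emph{universally truthful} mechanism is a lottery over deterministic IC-IR mechanisms.

Exchanging $\profile$ and $\profile'$ in \eqref{eq:ic} and adding the two inequalities gives
\begin{equation}\label{eq:wmon}
\langle v_i(\profile')-v_i(\profile),\;f(\profile')-f(\profile)\rangle\;\ge\;0.
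\end{equation}
This is linear in $f$, so it holds for universally truthful mechanisms as well.

\vspace{1ex}
\noindent{\bf Public projects.}
An outcome is a set of at most $k$ of the projects $1,\dots,m$. Unless stated otherwise, $k=1$, and $f_j(\profile)$ is the probability of building project $j$. Building nothing is allowed, and has value $0$ in our instances. A mechanism is an \emph{$\alpha$-approximation} if at every profile its expected welfare is at least $\alpha$ times the optimum.

\vspace{1ex}
\noindent{\bf Classes of valuations.}
A valuation is \emph{linear} if each $v_i(a;\cdot)$ is an affine function of the signals. A function of the signals is \emph{SOS} if the gain from raising one signal does not grow when the other signals are raised. A valuation is \emph{separable SOS} if each $v_i(a;\cdot)$ is a function of $s_i$ plus an SOS function of $\sminus$, both non-negative and non-decreasing. In particular, sums of non-negative non-decreasing functions of single signals are separable SOS, and so are linear valuations.

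\section{Approximate Welfare Maximization in Public Projects}\label{sec:approx}

In this section we prove the main theorem and then record two consequences of the proof.

\subsection{The Impossibility Theorem}

\begin{theorem}\label{thm:main}
For every $m\ge2$ and $\eps>0$ there is an instance with $m$ projects and linear valuations on which no mechanism that is truthful in expectation, or universally truthful, is better than a $(1/m+\eps)$-approximation.
\end{theorem}

\begin{proof}
Let $H=\max\{m,2/\eps\}$. As in Example~\ref{eg:running}, take $m$ agents with
\[
v_1(j;\profile)=H^js_j,\qquad\qquad
v_i(j;\profile)=\begin{cases}s_i&\text{if } j<i,\\ 0&\text{if } j\ge i\end{cases}
\quad\text{for } i\ge2.
\]
Let $\profile^\ell$ be the profile whose first $\ell$ signals are $1$ and whose other signals are $0$. Let $q_\ell=\sum_{j\le\ell}f_j(\profile^\ell)$.

For $\ell\ge2$, the step from $\profile^{\ell-1}$ to $\profile^\ell$ changes only the signal of agent $\ell$. It raises her value by $1$ for projects $1,\dots,\ell-1$, and by $0$ for every other outcome. So \eqref{eq:wmon} reads
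\[
q_\ell-f_\ell(\profile^\ell)\;\ge\;q_{\ell-1}.
\]
Summing over $\ell\ge 2$ and using $q_1=f_1(\profile^1)$, we get
\begin{equation}\label{eq:budget}
\sum_{\ell=1}^m f_\ell(\profile^\ell)\;\le\;q_m\;\le\;1.
\end{equation}
Hence $f_\ell(\profile^\ell)\le1/m$ for some $\ell$. At $\profile^\ell$, project $\ell$ has welfare $H^\ell$, every later project has welfare $0$, and an earlier project $j$ has welfare $H^j+\ell-j\le2H^{\ell-1}$. The mechanism therefore obtains at most a $1/m+2/H\le 1/m+\eps$ fraction of the optimum at $\profile^\ell$.
\end{proof}

The proof uses only binary signals, and it assumes neither IR nor any restriction on the sign of the payments.

\subsection{Consequences}

The instance above, like the one in \citep{CFMT23}, depends on a large parameter $H$. Within the separable SOS class, one instance gives the bound exactly.

\begin{corollary}\label{cor:exact}
For every $m\ge2$ there is a separable SOS instance with $m$ projects on which no mechanism that is truthful in expectation is better than a $1/m$-approximation.
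\end{corollary}

\begin{proof}
Change agent 1's values to $v_1(j;\profile)=s_j^{1/(j+1)}$, and use the profiles $t\profile^\ell$ for $t\in(0,1)$. The value increments of agents $2,\dots,m$ are multiplied by $t$, so \eqref{eq:budget} holds for these profiles. At $t\profile^\ell$, project $\ell$ has welfare $t^{1/(\ell+1)}$ and every other project has welfare at most $mt^{1/\ell}$. The approximation ratio is thus at most $1/m+mt^{1/(m(m+1))}$. Let $t\to0$.
\end{proof}

The instance in \citep{CFMT23} has $m-1$ agents rather than $m$. Ours can be reduced to that size, and no linear instance can be smaller.

\begin{corollary}\label{cor:agents}
For $n,m\ge2$, the best ratio that can be guaranteed on all linear instances with $n$ agents and $m$ projects is $1/\min\{m,n+1\}$, under either notion of truthfulness.
\end{corollary}

\begin{proof}
If $m\ge3$, delete agent~1 from the instance of Theorem~\ref{thm:main} and replace $s_1$ by the constant $1$. For each $j$, add $H^js_j$ to the value for project $j$ of one remaining agent other than $j$. This changes neither the welfare at $\profile^\ell$ nor the effect of an agent's signal on her own values. So the proof goes through with $m-1$ agents. Padding with agents and projects of value $0$ gives the impossibility for all $n,m\ge2$.

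Conversely, a uniformly random project achieves $1/m$. To achieve $1/(n+1)$, write the welfare of project $j$ as $\sum_{i=0}^n c_{ij}s_i$, where $s_0=1$ and $c_{ij}\ge0$. Let $j_i$ maximize $c_{ij}$ over $j$. The welfares of $j_0,\dots,j_n$ sum to at least $\sum_i c_{ij_i}s_i$, which is at least the optimum. Draw $i\in\{0,\dots,n\}$ uniformly and build $j_i$. Both mechanisms ignore the reports and charge nothing, so they are universally truthful.
\end{proof}

\section{Implementability Characterization for Decomposable Valuations}\label{sec:char}

In this section we fix an agent $i$ and the other signals $\sminus$, and write $v(t)$, $f(t)$ and $p(t)$ for her value vector, the outcome distribution and her payment when her signal is $t$. Every condition below is required for all $i$ and $\sminus$.

The valuations are \emph{decomposable} if
\[
v(t)=\theta(t)\,h+g
\]
for a scalar function $\theta$ and vectors $h\ge0$ and $g$, all of which may depend on $i$ and $\sminus$. We may take $\theta$ to be non-decreasing: this is forced if $h\ne0$, and otherwise we set $\theta=0$. As in \citep{CFMT23}, the statement involves derivatives of $v$, so we assume that $\theta$ is differentiable. Being monotone, it is then the integral of its derivative.

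\begin{definition}[$f$-single-crossing]\label{def:fsc}
The profile $\vprofile$ satisfies \emph{$f$-single-crossing} if a higher report receives an outcome of weakly higher slope. That is, for all $z<s$ and $t\in\{z,s\}$,\footnote{The definition in \citep{CFMT23} is written for valuations linear in the agent's own signal, where the choice of $t$ is immaterial. If $\theta$ is strictly increasing, the mean value theorem shows that our condition is equivalent to requiring the inequality for all $t$. If $\theta$ is constant on an interval, one cannot require all $t$, since the outcomes and payments of two signals in that interval can be swapped without affecting IC.}
\[
\langle v'(t),f(z)\rangle\le\langle v'(t),f(s)\rangle .
\]
\end{definition}

The payment formula contains the integral
\[
\int_0^s\langle v,df\rangle\;:=\;\langle v(s),f(s)\rangle-\langle v(0),f(0)\rangle-\int_0^s\langle v'(t),f(t)\rangle\,dt .
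\]
For absolutely continuous $f$ this equals $\int_0^s\langle v(t),f'(t)\rangle\,dt$, the expression in \citep{CFMT23}. Integrating by parts gives it a meaning when $f$ jumps.

\begin{theorem}\label{thm:char}
For decomposable valuations $\vprofile$, a mechanism $(f,p)$ is ex-post IC-IR if and only if $\vprofile$ satisfies $f$-single-crossing,
\[
p(s)=p(0)+\int_0^s\langle v,df\rangle\ \text{ for all } s,\qquad\text{and}\qquad p(0)\le\langle v(0),f(0)\rangle .
\]
If the last inequality is an equality, all payments are non-negative. In particular, $f$ is implementable if and only if $\vprofile$ satisfies $f$-single-crossing.
\end{theorem}

\begin{proof}
Let $x(t)=\langle h,f(t)\rangle\ge0$ and $U(t)=\langle v(t),f(t)\rangle-p(t)$. An agent with signal $s$ who reports $z$ has utility $U(z)+(\theta(s)-\theta(z))x(z)$. So IC is equivalent to
\begin{equation}\label{eq:sandwich}
(\theta(s)-\theta(z))\,x(z)\;\le\;U(s)-U(z)\;\le\;(\theta(s)-\theta(z))\,x(s)\qquad\text{for all } z<s.
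\end{equation}
The payment identity says that $U=U(0)+I$, where $I(s)=\int_0^s\theta'(t)x(t)\,dt$.

Suppose $f$-single-crossing holds. Then $x$ is bounded and is monotone on $\{\theta'>0\}$, so $I$ is well defined. For $z<t<s$ we have $\theta'(t)x(z)\le\theta'(t)x(t)\le\theta'(t)x(s)$. Integrating over $t$ shows that $I$ satisfies \eqref{eq:sandwich} in place of $U$. Together with the payment identity, this gives IC.

Conversely, suppose \eqref{eq:sandwich} holds, and let $z<s$. If $\theta'$ is positive at $z$ or at $s$, then $\theta(z)<\theta(s)$, and so $x(z)\le x(s)$. This is $f$-single-crossing. Now both $U$ and $I$ satisfy \eqref{eq:sandwich}, so $D=U-I$ satisfies
\[
|D(s)-D(z)|\le(\theta(s)-\theta(z))\,(x(s)-x(z)).
\]
Cut $[0,s]$ into $N$ intervals on which $\theta$ increases equally. Summing over them gives
\[
|D(s)-D(0)|\le(\theta(s)-\theta(0))\,(x(s)-x(0))/N
\]
for every $N$. Thus $D$ is constant, which is the payment identity.

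Finally, \eqref{eq:sandwich} makes $U$ non-decreasing, so under IC the IR condition is just $U(0)\ge0$. If $U(0)=0$, then IC at signal $0$ gives $p(s)\ge\langle v(0),f(s)\rangle\ge0$.
\end{proof}

\appendix
\section{Excludable Public Projects}\label{app:exclusion}

Here $k$ is arbitrary, and the mechanism may exclude a set of agents, who then get value $0$. The following is \citep[Theorem~4.7]{CFMT23}. The mechanism and its analysis are due to \citet{EFFGK19}.

\begin{theorem}
Excludable public projects with separable SOS valuations admit a universally truthful $1/4$-approximation.
\end{theorem}

\begin{proof}
Write $\bids^X$ for the profile $\bids$ with all signals outside $X$ set to $0$. Exclude a uniformly random set $E$ of agents and charge them nothing. Given reports $\bids$, let $w_i(a;\bids)=v_i(a;\bids^{E\cup\{i\}})$ and $W(a;\bids)=\sum_{i\notin E}w_i(a;\bids)$. Choose $a^*$ maximizing $W(\cdot\,;\bids)$, and charge each $i\notin E$
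\[
\bigl[v_i(a^*;\bids)-W(a^*;\bids)\bigr]+\max_a\bigl[W(a;\bids)-w_i(a;\bids)\bigr].
\]

Fix $E$. Excluded agents always have utility $0$. Let $i\notin E$, and let the others report truthfully. By separability, neither bracket depends on $b_i$ once the outcome is fixed. Her utility is therefore
\[
W(a^*;\profile)-\max_a\bigl[W(a;\profile)-w_i(a;\profile)\bigr].
\]
Reporting $s_i$ maximizes this, and makes it non-negative because $w_i\ge0$.

Let $a$ be optimal at $\profile$, and fix $i$. For a set $X$ of other agents, let $\bar X$ be the remaining other agents and let $F(X)=v_i(a;\profile^{X\cup\{i\}})$. Raising the signals in $\bar X$ one at a time, SOS gives
\[
v_i(a;\profile)-F(X)\le F(\bar X)-F(\emptyset)\le F(\bar X).
\]
Given $i\notin E$, the sets $E$ and $\bar E$ have the same distribution, so $w_i(a;\profile)=F(E)$ has conditional expectation at least $v_i(a;\profile)/2$. Since $i\notin E$ with probability $1/2$, the expectation of $W(a;\profile)$ is at least a quarter of the optimum. By monotonicity, the mechanism's welfare is at least $W(a^*;\profile)\ge W(a;\profile)$.
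\end{proof}

\end{document}
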